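\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pro}{\mathsf P}
\newcommand{\Exp}{\mathsf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\go}{g^{\rm o}}
\newcommand{\gev}{g^{\rm e}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\let\la=\lambda \let\La=\Lambda \let\si=\sigma \let\ve=\varepsilon
\let\vp=\varphi \let\vt=\vartheta \let\om=\omega \let\ga=\gamma

\begin{document}

\title[Limit states of the critical Ising model]{Almost sure limit states of the critical planar Ising model with random boundary fields}
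\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{82B20, 82B27, 82B44, 60F15}
\keywords{Random boundary conditions, chaotic size dependence, marginal disorder, Strassen-type laws.}

\begin{abstract}
We consider the critical Ising model in the squares $[-n,n]^2$ with bounded symmetric i.i.d.\ boundary fields, in a range of strengths that includes random boundary spins. We determine the almost sure set of limit points of the Gibbs measures, viewed on the scale of the square. This set is infinite-dimensional and does not depend on the distribution of the fields. It consists of the critical states with boundary field $n^{-1/2}f$, where $f$ is any function on the boundary with $\int f^2\le\pi(\sqrt2-1)/2$. Along sparse sequences of squares the ball shrinks by an explicit factor. We also prove that typical fluctuations are Gaussian and compute their universal amplitude.
\end{abstract}

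\maketitle

\section{Introduction}

Newman and Stein \cite{NS92,NS97} pointed out that finite-volume Gibbs measures need not converge when the boundary condition is chosen without reference to the phases. They called this \emph{chaotic size dependence}. The basic short-range example is the Ising ferromagnet with random boundary spins, and the basic problem is to find the almost sure set of limit points. At low temperature, van Enter, Medve\v d and Neto\v cn\'y \cite{EMN} proved for weak boundary fields that this set consists of the two pure phases, along sparse sequences of cubes if $d\le3$. Van Enter, Neto\v cn\'y and Schaap \cite{ENS} treated boundary bonds of full strength in $d=2$. See \cite{EEL} for a review.

We solve this problem at the critical point of the planar model. There is only one infinite-volume Gibbs measure there, but the boundary is felt throughout the volume: plus, minus and free boundary conditions have different scaling limits. The limit points should therefore be taken on the scale of the box.

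A random boundary field is a marginal perturbation of the critical model. Cardy \cite{Ca} predicted that it is marginally irrelevant, so that free boundary behaviour is restored up to logarithmic corrections. See \cite{DMM} for further field-theoretic work and \cite{PBTI} for simulations. For weak \emph{bond} disorder, which is also marginal, convergence of interfaces in probability is the subject of the recent preprint \cite{OA}. One might thus expect a single limit point. We show that almost surely there is an infinite-dimensional family of them, and that the family is the same for every distribution that we admit.

A toy model explains why. In second-order perturbation theory, the effective variance $\Delta$ of the field at scale $n$ obeys $d\Delta/d\log n=-\Delta^2/\Delta_*$, where
\begin{equation}\label{eq:Delta}
 \Delta_*=\frac{\pi(\sqrt2-1)}4 .
\end{equation}
Every positive solution is asymptotic to $\Delta_*/\log n$. Represent the state of the $n$-th square by a centred Gaussian variable $X_n$ with this variance. Different squares have disjoint boundaries, so the $X_n$ are independent. Then $X_n\to0$ in probability, but $\Pro(X_n>x)=n^{-x^2/2\Delta_*+o(1)}$ for $x>0$. By the Borel--Cantelli lemmas, the limit points of $X_n$ fill the interval $x^2\le2\Delta_*$. The logarithmic decay of the disorder exactly balances the number of volumes.

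We prove that the Ising model behaves in this way, with the interval replaced by a ball in $L^2$, as in Strassen's law of the iterated logarithm \cite{St}. This requires the exact constant \eqref{eq:Delta} for fields that are not small. It also requires control of the Gibbs measure on events of polynomially small probability, where it depends nonlinearly on the field.

Section~\ref{sec:res} states the results. In Section~\ref{sec:pf} we derive exact sum rules from the Pfaffian structure of boundary correlations. Section~\ref{sec:pert} shows that a stretch of boundary acts on the bulk through a single number, its charge. Section~\ref{sec:prob} finds the law of the charge, and Section~\ref{sec:lim} identifies the limit points. Section~\ref{sec:rem} contains remarks. Three deterministic lemmas are proved in the appendices.

\section{Model and Results}\label{sec:res}

Let $\La_n=[-n,n]^2\cap\Z^2$, let $\partial\La_n$ be the set of $8n$ sites with $\|x\|_\infty=n$, and let $\beta_c=\hf\log(1+\sqrt2)$. The Gibbs measure on $\{-1,1\}^{\La_n}$ with boundary field $\la$ is
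\[
 \mu_n^\la(\si)\propto\exp\Bigl(\beta_c\sum_{\av{x,y}\subset\La_n}\si_x\si_y+\sum_{x\in\partial\La_n}\la_x\si_x\Bigr).
\]
Under $\Pro$, the variables $(\la_x)_{x\in\Z^2}$ are i.i.d., symmetric and not identically zero, and
\begin{equation}\label{eq:ass}
 |\tanh\la_x|\le t_*,\qquad\text{where}\quad\theta:=(2+\sqrt2)\,t_*^2<1 .
\end{equation}
This allows $|\la_x|\le0.6$, whereas $\beta_c\approx0.44$. The choice $\la_x=\pm\beta_c$ is the model with random boundary spins, apart from the fields at the four corners, which are immaterial by Lemma~\ref{lem:mix}.

We compare two measures on $\La_n$ in total variation on macroscopic regions. Let $\|\mu-\mu'\|_r$ be the supremum of $|\mu(F)-\mu'(F)|$ over functions $|F|\le1$ of the spins in $[-r,r]^2$, and put
\[
 d_n(\mu,\mu')=\sum_{j\ge2}2^{-j}\|\mu-\mu'\|_{(1-1/j)n}.
\]
Two sequences with $d_n\to0$ have the same scaling limits in the interior of the square.

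Let $\mathbb S$ be the boundary of $[-1,1]^2$, with arc length. For $f\in L^2(\mathbb S)$ let $\mu_n^{[f]}$ be the Gibbs measure whose field at $x$ is $\sqrt n$ times the integral of $f$ over the arc of length $1/n$ centred at $x/n$. For continuous $f$ this field is about $n^{-1/2}f(x/n)$, and $f=0$ is the free boundary condition. We say that $\mu_n^\la$ \emph{converges to $f$} along a sequence if $d_n(\mu_n^\la,\mu_n^{[f]})\to0$ along it. A \emph{limit point} is an $f$ for which this holds along a subsequence.

\begin{thm}\label{thm:main}
Let $n_1<n_2<\cdots$ be positive integers and let $\alpha=\inf\{s>0:\sum_kn_k^{-s}<\infty\}$. Then $\Pro$-a.s.\ the set of limit points of $(\mu_{n_k}^\la)_k$ is
\[
 \mathfrak B_\alpha=\Bigl\{f\in L^2(\mathbb S):\ \int_{\mathbb S}f^2\le\alpha\,\frac{\pi(\sqrt2-1)}2\Bigr\},
\]
and every subsequence has a further subsequence converging to an element of $\mathfrak B_\alpha$. Different functions give different states: $\liminf_nd_n(\mu_n^{[f]},\mu_n^{[f']})>0$ whenever $f\ne f'$ in $L^2(\mathbb S)$.
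\end{thm}

The full sequence has $\alpha=1$, and $n_k=[k^p]$ has $\alpha=1/p$. So no polynomial sparsity removes the additional limit points. The next theorem describes a typical volume.

\begin{thm}\label{thm:clt}
Let $\kappa<1$ and let $F_n$ be uniformly bounded functions of the spins in $[-\kappa n,\kappa n]^2$. If the bounded sequence $\sum_{x\in\partial\La_n}\mu_n^0(F_n\si_x)^2$ tends to $V$, then
\[
 \sqrt{\log n}\,\bigl(\mu_n^\la(F_n)-\mu_n^0(F_n)\bigr)
\]
converges in law to a centred Gaussian variable of variance $\Delta_*V$.
\end{thm}

\begin{cor}\label{cor:mag}
$\Pro$-a.s.,
\[
 \liminf_n n^{1/8}\mu_n^\la(\si_0)<0<\limsup_n n^{1/8}\mu_n^\la(\si_0),
\]
although for every $\ve>0$ the set $\{n:d_n(\mu_n^\la,\mu_n^0)>\ve\}$ has density zero.
\end{cor}

Constants $c,C$ may depend on $t_*$ and on $\Pro$. Sections~\ref{sec:pf} and~\ref{sec:pert} apply to any field $\la$ satisfying \eqref{eq:ass}. We write $\la_I$ for $\la\mathbf 1_I$.

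\section{Pfaffian Representation}\label{sec:pf}

Let $\HH=\Z\times\{0,1,\dots\}$ and identify $\Z$ with its bottom row. We write $\av\cdot^h$ for the critical state with free boundary and field $h$, and omit $h$ if it is zero. Put
\[
 \ga(r)=\av{\si_0\si_r},\qquad G(x,y)=\sgn(y-x)\ga(y-x),\qquad c_0=\frac{1+\sqrt2}\pi=\frac1{4\Delta_*}.
\]
For an interval $J\subset\Z$, the \emph{box} of radius $R$ is the set of $(x,y)\in\HH$ with $\operatorname{dist}(x,J)\le R$ and $y\le R$. Its \emph{ring} is the set of its outer neighbours in $\HH$. For a configuration $\xi$ on the ring, $\av\cdot^\xi$ is the zero-field state in the box. For $x,y$ in its bottom row put
\[
 M^\xi(x)=\av{\si_x}^\xi,\qquad K^\xi(x,y)=\sgn(y-x)\av{\si_x\si_y}^\xi-G(x,y).
\]
The following facts about the pure model are proved in Appendix~\ref{app:pure}.

\begin{lem}\label{lem:pure}
\textup{(a)} For $r\in\Z$ one has $|r|\ga(r)=c_0-\Xi(r)$, where convolution with $\Xi$ is an operator on $\ell^2(\Z)$ with $0\le\Xi\le1+2^{-1/2}$.

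\textup{(b)} If $x,y$ are at distance at least $R\ge R_j$ from the ring, then, uniformly in $\xi$, the $j$-th differences satisfy
\[
 |\nabla^jM^\xi(x)|\le C_jR^{-1/2-j},\qquad|\nabla_y^jK^\xi(x,y)|\le C_jR^{-1-j}\qquad(j\ge0).
\]
\end{lem}

Let $t=\tanh\la$ be supported in $J=\{1,\dots,L\}$, and write $t_A=\prod_{x\in A}t_x$. For an antisymmetric matrix $\Gamma$ and a vector $\vp$ define
\[
 Z_\Gamma(t)=\sum_{|A|\text{ even}}t_A\Pf\Gamma_A,\qquad
 Y_\Gamma(t;\vp)=\sum_{|A|\text{ odd}}t_A\Pf\begin{pmatrix}0&\vp_A\\-\vp_A^{\mathsf T}&\Gamma_A\end{pmatrix}.
\]
In a planar Ising model with real couplings and no field, the correlation of an even number of spins lying in cyclic order on one face is the Pfaffian of their pair correlations \cite{GBK}. Treating the ring as a single vertex, we get
\begin{equation}\label{eq:pf}
 \Bigl\langle\prod_x(1+t_x\si_x)\Bigr\rangle=Z_G(t),\quad
 \Bigl\langle\prod_x(1+t_x\si_x)\Bigr\rangle^\xi=Z_{G+K^\xi}(t)+Y_{G+K^\xi}(t;M^\xi).
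\end{equation}
The \emph{charge} of the field is
\[
 Q(\la)=\lim_{w\to-\infty}\frac{\av{\si_w}^\la}{\ga(w)}=\frac{Y_G(t;1)}{Z_G(t)} .
\]
It is odd in $\la$, increasing by the FKG inequality, and $\partial_xQ(0)=1$. We abbreviate $Q(\la_U)$ to $Q(U)$. The charge takes the role of the free energy difference in \cite{EMN}.

For $p\in\Z+\hf$, let $t^p$ and $\la^p$ be obtained by reversing all signs to the left of $p$. Put $Q_p=Q(\la^p)$ and $J^*=\{\hf,\dots,L+\hf\}$. Dropping the index $\Gamma$, set
\[
 \cM(\vp)=\frac{Y(t;\vp)}{Z(t)},\qquad a(p)=\frac{Z(t^p)}{Z(t)},\qquad a_\vp(p)=\frac{Y(t^p;\vp)}{Z(t)} .
\]
Then $a(\pm\infty)=1$ and $a_\vp(\pm\infty)=\mp\cM(\vp)$. For a function $u$ on $\Z+\hf$ write $\nabla u(x)=u(x+\hf)-u(x-\hf)$, and let $\bar u(x)$ be the mean of these two values. We call $u$ a \emph{$\vp$-solution}, with \emph{current} $v=t\bar u$, if
\begin{equation}\label{eq:sol}
 \nabla u=-2t\,(\vp+\Gamma v).
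\end{equation}

The function $a$ is a $0$-solution and $a_\vp$ is a $\vp$-solution. To see this, let $t^x=\hf(t^{x-1/2}+t^{x+1/2})$. Expanding the Pfaffians along the row of $\vp$, respectively of $x$, gives
\begin{gather*}
 Y(t;\vp)=\sum_x\vp(x)t_xZ(t^x),\qquad(\partial_xZ)(t^x)=\sum_y\Gamma(x,y)t_yZ(t^y),\\
 (\partial_xY)(t^x;\vp)=\vp(x)Z(t)+\sum_y\Gamma(x,y)t_yY(t^y;\vp).
\end{gather*}
Since $Z$ and $Y$ are affine in $t_x$, \eqref{eq:sol} follows. We denote the two currents by $v_0$ and $v_\vp$. With $(\vp,\psi)=\sum_x\vp(x)\psi(x)$ we have $\cM(\vp)=(\vp,v_0)$, and we put $\cR(\psi,\vp)=(\psi,v_\vp)$.

Now let $\Gamma=G$, so that $a>0$. For a $\vp$-solution $u$ and a $\vp'$-solution $u'$,
\begin{equation}\label{eq:loc}
 \nabla(uu')=-2v(\vp'+Gv')-2v'(\vp+Gv).
\end{equation}
Summing over $x$ gives
\begin{equation}\label{eq:pair}
 (uu')(+\infty)-(uu')(-\infty)=-2(v,\vp')-2(v',\vp).
\end{equation}
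In particular $\cR$ is antisymmetric. Next let $\om=\om_w$, where $\om_w(x)=1/(x-w)$. Then $(\om(x)-\om(y))G(x,y)=\om(x)\om(y)(c_0-\Xi(x-y))$. Summing \eqref{eq:loc} against $\om$ therefore gives
\begin{gather}\label{eq:key}
 \cB_w(u,u')+2c_0(\om,v)(\om,v')+2(\om\vp',v)+2(\om\vp,v')=0,\\
 \text{where}\quad\cB_w(u,u')=(\om,\nabla(uu'))-2(\om v,\Xi\,\om v').\notag
\end{gather}
A similar use of partial fractions appears in \cite{MV}.

\begin{lem}[Sum rules]\label{lem:sum}
One has $\sum_{p\in J^*}a(p)^2\le CL$ and $|Q|\le C\sqrt L$. Moreover, for every $q\in\Z+\hf$,
\[
 c\,t_{q+1/2}^2\le\Sigma_q:=\sum_{p\ne q}\frac{a(p)^2(Q_p-Q_q)^2}{(p-q)^2-\frac14}\le C .
\]
\end{lem}

\begin{proof}
Let $\om=\om_q$ and $k(p)=((p-q)^2-\frac14)^{-1}$. Summation by parts gives $(\om,\nabla(u^2))=\sum_pk(p)u(p)^2$. Suppose that $u(q)=0$ or $q\notin J^*$. By Cauchy--Schwarz, for $x\in J$,
\[
 \om(x)^2\bar u(x)^2\le\frac1{2|x-q|}\sum_{p=x\pm1/2,\ p\ne q}\frac{u(p)^2}{|p-q|}.
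\]
On summing over $x$, the coefficient of $u(p)^2$ is at most $k(p)$. By Lemma~\ref{lem:pure}(a),
\begin{equation}\label{eq:hardy}
 0\le2(\om v,\Xi\,\om v)\le(2+\sqrt2)\|\om v\|_2^2\le\theta\sum_{p\in J^*\setminus\{q\}}k(p)u(p)^2 .
\end{equation}

Take $u=u'=a$ and $w=q=\hf-L$ in \eqref{eq:key}. Since $\nabla(a^2)=\nabla(a^2-1)$, we obtain $(1-\theta)\sum_{J^*}ka^2\le\sum_{J^*}k$. Here $k\asymp L^{-2}$, which proves the first bound. Multiplying the same identity by $w^2$ and letting $w\to\infty$ gives the second.

For general $q$ take the $1$-solution $u=a_1-Q_qa$, so that $u(p)=a(p)(Q_p-Q_q)$. Then \eqref{eq:key} reads
\[
 \bigl(1+c_0(\om,v)\bigr)^2=1-\tfrac{c_0}2\,\cB_q(u,u),
\]
and $(1-\theta)\Sigma_q\le\cB_q(u,u)\le\Sigma_q$ by \eqref{eq:hardy}. Hence $\Sigma_q\le C$. For $x=q+\hf$ we have
$|G(x,y)-c_0\om(y)|\le C|\om(y)|\,(|\om(y)|+|\Xi(y-x)|)$,
and the last factor is square summable. Thus $|(Gv)(x)-c_0(\om,v)|\le C\Sigma_q^{1/2}$. If $\Sigma_q$ is below a small constant, it follows that $|1+(Gv)(x)|\ge\hf$. Then $|u(q+1)|\ge|t_x|$ by \eqref{eq:sol}, which gives the lower bound.
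\end{proof}

We measure the size of the field on an interval $J$ by
\[
 \vt(J)=|J|^{-1/2}\max_{p,q}\bigl|Q\bigl(((\la_J)^p)^q\bigr)\bigr|\le C .
\]

\section{Perturbative Control of the Boundary Response}\label{sec:pert}

We use the following standard estimates for the critical FK-Ising model; see \cite[Theorem~1 and Section~5]{DHN} and \cite{CDH}. Rectangles of fixed shape are crossed with probability bounded away from $0$ and $1$, uniformly in the boundary condition. A half-annulus with radii $r\le R/2$ on a free straight boundary is crossed with probability $\asymp(r/R)^{1/2}$. A bulk site is connected to distance $R$ with probability $\asymp R^{-1/8}$. The next two lemmas are proved in Appendices~\ref{app:mix} and~\ref{app:iso}.

\begin{lem}\label{lem:mix}
Consider the critical model on a subgraph of $\Z^2$ with arbitrary, possibly infinite, fields, and let $A,B$ be disjoint sets. The conditional laws of $\si_A$ given two values of $\si_B$ have mutual densities at most $e^\tau$, and likewise with $A$ and $B$ exchanged, where:
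\begin{enumerate}
\item $\tau\le C_\ve$ if $A$ lies in a rectangle of diameter $r$ at distance at least $\ve r$ from $B$;
\item $\tau\le C(r/R)^{1/2}$ if the graph lies in $\HH$, $A$ is within distance $r\ge1$ of a point of $\Z$, and $B$ is at distance at least $R\ge2r$ from that point.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:iso}
Consider a box of radius $R\ge\ve|J|$ around $J$. Let $\delta=|J|/R$ and $x\in J$. Write
\[
 g(\xi):=\Bigl\langle\prod_{y\in J}(1+t_y\si_y)\Bigr\rangle^\xi\big/Z_G(t)=1+\go(\xi)+\gev(\xi),
\]
where $\go$ is odd and $\gev$ is even in $\la$, equivalently in $\xi$. Then $C_\ve^{-1}\le g\le C_\ve$ and
\[
 |\go-M^\xi(x)Q(J)|\le C_\ve\delta^{3/2}\vt(J),\qquad|\gev|\le C_\ve\delta^2\vt(J)^2 .
\]
In particular $|\go|\le C_\ve\delta^{1/2}\vt(J)$.
\end{lem}

This lemma needs a gap without field around $J$. To create gaps, we cut an interval $I$ into \emph{pieces}. If $|I|<1000$, then $I$ is a \emph{terminal} piece. Otherwise remove $b=\lfloor|I|/100\rfloor$ sites at each end. The middle part is a piece, to which we attach the box of radius $\lfloor b/2\rfloor$, and the two ends are cut in the same way. Generation $i$ has at most $2^i$ pieces, of length at most $100^{-i}|I|$. Hence
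\begin{equation}\label{eq:weights}
 \sum_A(|A|/|I|)^{1/5}\le5 .
\end{equation}

Switch on the fields piece by piece, in order of generation. When $A$ is switched on, its box contains no other field. Outside the box, the effect is to multiply the weights by the function $g_A$ of Lemma~\ref{lem:iso}. We put $\vt_A=\vt(A)$. For terminal pieces we use instead $g_A=\prod_A(1+t_x\si_x)$ and $\vt_A=\max_A|t_x|$, and regard $A$ as its own ring. In both cases
\begin{equation}\label{eq:gA}
 c\le g_A\le C,\qquad|\go_A|\le C\vt_A,\qquad|\gev_A|\le C\vt_A^2 .
\end{equation}
Define
\[
 N(I)=\vt(I)+\sum_A\Bigl(\frac{|A|}{|I|}\Bigr)^{1/4}\vt_A,\qquad
 \zeta(I)=\Exp\,\vt(I)^2+\sum_A\Bigl(\frac{|A|}{|I|}\Bigr)^{1/4}\Exp\,\vt_A^2 .
\]
The variable $N(I)$ is a bounded even function of $\la_I$, and $\Exp N(I)^2\le C\zeta(I)$.

Fix an interval $I_0$ and a subgraph of $\HH$ containing $I_0\times[0,|I_0|]$. We allow any field $h$ that vanishes at the sites of this rectangle lying strictly above interior sites of $I_0$. A \emph{response} is a function $\Psi(h)=\sqrt R\,\av F^h$, where $|F|\le1$ depends on spins at distance at least $R\ge2|I_0|$ from $I_0$. By Lemma~\ref{lem:mix},
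\begin{equation}\label{eq:osc}
 \operatorname{osc}\ \sqrt R\,\av{F\mid\si_A}^h\le C\sqrt r
\end{equation}
if $A$ is within distance $r$ of a point of $I_0$, even under further conditioning. In particular, $\chi^h(x):=\partial\Psi/\partial h_x$ satisfies $|\chi^h(x)|\le C$ on $I_0$.

The charge is a limit of bounded multiples of responses. Indeed, one can replace $\si_w$ by $M^\xi(w)=O(|w|^{-1/2})$ for the box of radius $|w|/4$ around $w$. Everything below therefore applies to $\Psi=Q$.

\begin{prop}\label{prop:add}
Let $I,I'\subset I_0$ be disjoint intervals on which $h$ vanishes, and let
\[
 e=\Psi(h+\la_I+\la_{I'})-\Psi(h+\la_I)-\Psi(h+\la_{I'})+\Psi(h).
\]
With $\Exp_{I'}$ denoting the average over $\la_{I'}$,
\begin{align}
 |\Psi(h+\la_I)-\Psi(h)|&\le C|I|^{1/2}N(I),\label{eq:lip}\\
 |e|&\le C(|I||I'|)^{1/4}N(I)N(I'),\label{eq:add}\\
 |\Exp_{I'}\,e|&\le C(|I||I'|)^{1/4}N(I)\,\zeta(I').\label{eq:mean}
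\end{align}
\end{prop}

\begin{proof}
Switching on a piece $A$ changes $\Psi$ by $\sqrt R\operatorname{Cov}(F,g_A)/\av{g_A}$. This is $O(|A|^{1/2}\vt_A)$ by \eqref{eq:gA} and \eqref{eq:osc}, which proves \eqref{eq:lip}.

By telescoping, $e=\sum e_{AB}$ over the pieces $A$ of $I$ and $B$ of $I'$. Here $e_{AB}$ is the mixed difference for $A$ and $B$ in the presence of the earlier pieces. Suppose that $|B|\le|A|$, and put $\eta=(|B|/|A|)^{1/2}$.

If $\eta$ is small, the box of radius $c|A|$ around $B$ avoids the box and ring of $A$. We then replace $g_B$ by its conditional expectation given the ring of this larger box, divided by one of its values. By Lemma~\ref{lem:mix}, this conditioning multiplies the oscillations of $\go_B$ and $\gev_B$ by at most $C\eta$. Whether or not $\eta$ is small, the fields $\pm\la_B$ thus act by factors $1+y_\pm\in[c,C]$ with
\[
 \|y_\pm\|_\infty\le C\eta\vt_B,\qquad\|y_++y_-\|_\infty\le C\eta\vt_B^2 .
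\]
The fields $\pm\la_A$ act by factors $1+x_\pm$ that obey the same bounds with $\vt_A$ and without $\eta$.

Let $\Phi$ be the conditional expectation of $\sqrt R\,F$ given both rings. Its oscillation is $O(|A|^{1/2})$. Hence the map
\[
 (x,y)\mapsto\av{\Phi(1+x)(1+y)}/\av{(1+x)(1+y)}
\]
has derivatives of orders $1,2,3$ bounded by $C|A|^{1/2}$ in the supremum norm. Taylor's formula gives $|e_{AB}|\le C|B|^{1/2}\vt_A\vt_B$. It gives an additional factor $\vt_A$ or $\vt_B$ after averaging over the sign of $\la_A$ or $\la_B$, respectively. Since $|B|^{1/2}\le(|A||B|)^{1/4}$, summation proves \eqref{eq:add} and \eqref{eq:mean}.
\end{proof}

Let $\cD_j(I)$ be the partition obtained by halving $I$ a total of $j$ times, as evenly as possible.

\begin{cor}\label{cor:lin}
Let $h$ vanish on $I\subset I_0$, and write $\Psi[U]=\Psi(h+\la_U)-\Psi(h)$.

\textup{(a)} For every $l$,
\[
 \Bigl|\Psi[I]-\sum_{U\in\cD_l(I)}\Psi[U]\Bigr|\le C|I|^{1/2}W_l(I),\qquad
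 W_l(I):=\sum_{j=0}^l2^{-j/2}\sum_{U\in\cD_j(I)}N(U)^2 .
\]

\textup{(b)} One has $N(I)\le C\|\la_I\|_2$ and $|\Psi[I]-\sum_{x\in I}\chi^h(x)\la_x|\le C|I|^{1/2}\|\la_I\|_2^2$.

\textup{(c)} Let $I$ consist of consecutive intervals $I_1,\dots,I_m$ with lengths in $[\rho,2\rho]$ and midpoints $x_i$. Put $d_i=\min(i,m+1-i)$. Then
\[
 \Bigl|\Psi[I]-\sum_i\chi^h(x_i)Q(I_i)\Bigr|\le C\sqrt\rho\,\sum_i\Bigl(\frac{N(I_i)}{d_i}+mN(I_i)^2\Bigr).
\]
\end{cor}

\begin{proof}
Part (a) follows by iterating \eqref{eq:add}. For (b), the bound on $\chi$ gives $|Q(U)|\le C\sum_U|\la_x|$, hence $N(U)\le C\|\la_U\|_2$. Now apply (a) down to single sites, where $\Psi[\{x\}]=\chi^h(x)\la_x+O(\la_x^2)$.

For (c), the difference $\Psi[I]-\sum_i\Psi[I_i]$ is a sum of mixed differences, one for each pair $i<j$. It is therefore $O(\sqrt\rho\,m\sum_iN(I_i)^2)$. If $d_i\le2$, use \eqref{eq:lip}. Otherwise use Lemma~\ref{lem:iso} with radius $(d_i-2)\rho$. Since $\sqrt R\operatorname{Cov}(F,M^\xi(x_i))=\chi^h(x_i)$, the bound \eqref{eq:osc} yields
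\[
 \Psi[I_i]=\chi^h(x_i)Q(I_i)+O\bigl(\sqrt\rho\,(\vt(I_i)/d_i+\vt(I_i)^2)\bigr).\qedhere
\]
\end{proof}

\section{Probabilistic Analysis}\label{sec:prob}

The aim of this section is the exact asymptotics of the charge, Proposition~\ref{prop:const}. Three lemmas prepare for it. Put $\ell(r)=1+\log r$ and $\|X\|_\psi=\inf\{s:\Exp\,e^{X^2/s^2}\le2\}$. For random variables, $\|\cdot\|_2$ is the norm of $L^2(\Pro)$.

\begin{lem}\label{lem:var}
For $|J|=L$ one has $\Exp\,Q(J)^2\le CL/\ell(L)$.
\end{lem}

\begin{proof}
For a function $F$ of independent signs $s_i$, let $s^{(i)}$ be $s$ with $s_i$ reversed. Enflo's inequality \cite{En}, which is immediate from the Walsh expansion, states that $\Exp(F(s)-F(-s))^2\le\sum_i\Exp(F(s)-F(s^{(i)}))^2$. Apply it to the signs of consecutive blocks of length $r$, and sum over the $r$ positions of the grid of blocks. Since $Q$ is odd, $4r\,\Exp Q^2\le\sum_p\Exp(Q_{p+r}-Q_p)^2$. Hence
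\begin{equation}\label{eq:enflo}
 4\log L\;\Exp Q^2\le\Exp\sum_{0<q-p\le L}\frac{(Q_p-Q_q)^2}{(p-q)^2}.
\end{equation}
Only points of $T=[-L,2L+1]$ contribute.

Let $\mathfrak M$ be the Hardy--Littlewood maximal function of $a^{-1}\mathbf 1_T$. For $r=q-p$, Jensen's inequality bounds $\sum_{z\in[p,q]}a(z)^2$ from below both by $r/\mathfrak M(p)^2$ and by $r/\mathfrak M(q)^2$. Averaging over $z$ with weights $a(z)^2$ gives
\[
 (Q_p-Q_q)^2\le\frac2r\sum_{z\in[p,q]}a(z)^2\bigl[\mathfrak M(p)^2(Q_z-Q_p)^2+\mathfrak M(q)^2(Q_z-Q_q)^2\bigr].
\]
So the sum in \eqref{eq:enflo} is at most $C\sum_q\mathfrak M(q)^2\Sigma_q$. By Lemma~\ref{lem:sum} and the maximal inequality in $\ell^2$, this is at most $C\sum_{p\in T}a(p)^{-2}$. Finally, $t\mapsto t^p$ preserves $\Pro$ and replaces $a(p)$ by $1/a(p)$. Therefore $\Exp\sum_Ta^{-2}=\Exp\sum_Ta^2\le CL$.
\end{proof}

\begin{lem}\label{lem:tail}
For every interval $I$ one has $\|N(I)\|_\psi\le C\ell(|I|)^{-1/2}$.
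\end{lem}

\begin{proof}
Let $\nu\in[\hf,1]$ and $D\ge1$. Suppose that $\|\vt(I)\|_2\le D\ell(|I|)^{-\nu}$ for all $|I|<L$, where $L$ is large. By \eqref{eq:weights}, the same bound holds for $N(I)$ up to a constant factor.

Let $|J|=L$, and let $X$ be the change of $Q(J)$ when the field is reversed on a subinterval of length $s$. Given the other fields, $X$ is centred, and $|X|\le C\sqrt s$ by \eqref{eq:lip}. Reveal the subinterval in blocks $U$ of length about $\sqrt s$. By \eqref{eq:lip}, the martingale differences are at most $Cs^{1/4}(N(U)+\Exp N(U))$. Bernstein's inequality for martingales gives
\[
 \Pro(|X|>x\sqrt s)\le2\exp\Bigl(-\frac{cx^2}{D^2\ell(s)^{-2\nu}+xs^{-1/4}}\Bigr).
\]
Only $x\le C$ matters, so
\begin{equation}\label{eq:incr}
 \|X\|_\psi\le CD\sqrt s\,\ell(s)^{-\nu}\le CD\sqrt L\,\ell(L)^{-\nu}(s/L)^{1/3}.
\end{equation}
This bounds the increments of $Q_{pq}=Q(((\la_J)^p)^q)$ in each variable. Dudley's chaining bound \cite[Section~8.1]{Ve} gives, for $0<\eta\le1$,
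\begin{equation}\label{eq:chain}
 \Bigl\|\max_{|p-p'|,|q-q'|\le\eta L}|Q_{pq}-Q_{p'q'}|\Bigr\|_\psi\le CD\eta^{1/4}\sqrt L\,\ell(L)^{-\nu}.
\end{equation}

Take $\nu=\hf$ and use Lemma~\ref{lem:var} on a grid of mesh $\eta L$. We get
$\|\vt(J)\|_2\le C(\eta^{-1}+D\eta^{1/4})\ell(L)^{-1/2}$.
Choosing $\eta$ small and then $D$ large closes an induction on $L$. Both $Q$ and $-Q$ occur among the $Q_{pq}$, so \eqref{eq:chain} with $\eta=1$ bounds $\|\vt(J)\|_\psi$. The lemma follows from \eqref{eq:weights}.
\end{proof}

For $|I|=2^k$ put $y_k=2^{-k}\Exp\,Q(I)^2\le C/k$ and $\zeta_k=\zeta(I)\le C/k$. For disjoint sets $U,U'$ let $e=Q(U\cup U')-Q(U)-Q(U')$, and define
\begin{equation}\label{eq:V}
\begin{split}
 V(U,U')&=\Exp\,Q(U\cup U')^2-\Exp\,Q(U)^2-\Exp\,Q(U')^2\\
 &=2\Exp\bigl[(Q(U)+Q(U'))e\bigr]+\Exp\,e^2 .
\end{split}
\end{equation}
For adjacent intervals of length $2^k$ we have $V=2^{k+1}(y_{k+1}-y_k)$. Proposition~\ref{prop:add} gives
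\begin{equation}\label{eq:rough}
 |y_{k+1}-y_k|\le C\zeta_k^2\le Ck^{-2}.
\end{equation}

\begin{lem}\label{lem:low}
For large $k$ one has $y_k\ge c/k$.
\end{lem}

\begin{proof}
Let $2^k\le|J|<2^{k+1}$. Cut $J$ into $m\asymp k^{1/4}$ blocks of length $2^j$ and a shorter remainder, which we remove using \eqref{eq:lip}. If $p,q$ are block ends, then $Q_{pq}$ is a sum of block charges with at most two changes of sign, up to an error $C2^{j/2}(\sum_iN(I_i))^2$. Doob's inequality and \eqref{eq:chain} give
\[
 \|\vt(J)\|_2\le C\bigl(y_j^{1/2}+m^{-1/4}k^{-1/2}+m^{3/2}k^{-1}\bigr).
\]
By \eqref{eq:rough}, $|y_i-y_k|\le Ck^{-3/2}$ for $|i-k|\le\sqrt k$. Hence
\begin{equation}\label{eq:self}
 \Exp\,\vt(J)^2\le C(y_k+k^{-9/8}).
\end{equation}
The same bound holds for $\zeta_k$, because pieces shorter than $2^{k-\sqrt k}$ are negligible by \eqref{eq:weights}.

Suppose that $y_k\ge k^{-9/8}$ for one sufficiently large $k$. Then \eqref{eq:rough} gives $y_{k+1}\ge y_k-Cy_k^2\ge(k+1)^{-9/8}$. The inequality thus persists, and $1/y_{i+1}\le1/y_i+C$ for all $i\ge k$. This proves the lemma in this case.

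Otherwise, \eqref{eq:self} shows that \eqref{eq:incr} holds with $\nu=9/16$. By chaining,
\[
 T_j(q):=2^{-j}\max_{|p-q|\le2^j}(Q_p-Q_q)^2\quad\text{satisfies}\quad\Exp\,T_j(q)\le C(1+j)^{-9/8},
\]
uniformly in $q$ and $L=|J|$. Choose $q+\hf$ uniformly in $J$. With probability at least $c$, we have $|t_{q+1/2}|\ge c$ and the maximal function of $a^2$ is at most $C$ at $q$. This uses the first bound of Lemma~\ref{lem:sum} and the weak maximal inequality. On this event, $c\le\Sigma_q\le C\sum_jT_j(q)$.

The series of expectations converges. Hence there is $j_0$, independent of $L$, with $\Pro(\sum_{j\le j_0}T_j(q)\ge c')\ge c'$. As $Q$ is increasing, it follows that
\[
 c''L\le\sum_x\Exp|Q_{x+1/2}-Q_{x-1/2}|=2\,\Exp\Bigl[Q\sum_x\sgn\la_x\Bigr]\le2\sqrt L\,\|Q\|_2 .
\]
For large $L$ this contradicts Lemma~\ref{lem:var}.
\end{proof}

\begin{prop}\label{prop:const}
As $|J|=L\to\infty$, the variable $(\log L/L)^{1/2}Q(J)$ converges, in law and with all moments, to a centred Gaussian variable of variance $\Delta_*$.
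\end{prop}

\begin{proof}
Let $r=2^k$ and $|J|\asymp r$. Cut $J$ into blocks of length $2^{k-j}$ and a remainder. By Proposition~\ref{prop:add}, $Q(J)$ differs in $L^2$ from the sum of the block charges by at most $C(2^{-j}r/k)^{1/2}+C_j\sqrt r/k$. Let $k\to\infty$ and then $j\to\infty$. With \eqref{eq:rough} we get
\begin{equation}\label{eq:anyL}
 \Exp\,Q(J)^2=|J|\,y_k+o(r/k).
\end{equation}
The block charges are i.i.d.\ and obey Lemma~\ref{lem:tail}, so the Berry--Esseen theorem also gives asymptotic normality. It remains to prove
\begin{equation}\label{eq:flow}
 y_{k+1}-y_k=-4c_0(\log2)\,y_k^2+o(k^{-2}).
\end{equation}
Indeed, by Lemma~\ref{lem:low} this implies $1/y_{k+1}-1/y_k\to(\log2)/\Delta_*$. We compute $V(I,I')$ for adjacent intervals of length $r$.

\emph{Step 1: opening gaps.} Let $U,U'$ be unions of a fixed number of intervals with lengths proportional to $r$. Discard one interval of length $\ve r$ from $U$. Then $Q(U)$ changes by $O((\ve r/k)^{1/2})$ in $L^2$. The change of $e$ is a sum of mixed differences involving the discarded interval. By Proposition~\ref{prop:add} it has norm $O(\ve^{1/4}\sqrt r/k)$, and its conditional expectations given $\la_U$ or $\la_{U'}$ have norm $O(\ve^{1/4}\sqrt r\,k^{-3/2})$. The same bounds without $\ve$ hold for $e$. By \eqref{eq:V}, $V$ changes by $O(\ve^{1/4}r/k^2)$ for large $k$, with a constant depending only on the number of intervals.

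First discard from $I$ and $I'$ the $\ve r$ sites next to their junction. Then cut each remainder into $m$ equal parts, and discard $\ve'r$ sites at the ends of each part. This leaves $2m$ separated intervals $A_i$. It changes $V$ by at most $(C\ve^{1/4}+C_m\ve'^{1/4})r/k^2$.

\emph{Step 2: reduction to pairs.} Surround the $A_i$ by boxes of radius $\ve'r/2$, with functions $g_i$ as in Lemma~\ref{lem:iso}. The charge of a union of some of the $A_i$ equals $\av{\Phi\prod g_i}/\av{\prod g_i}$ in the zero-field state. Here $\Phi$ is a subsequential limit of the conditional expectation of $\si_w/\ga(w)$ given the rings. It is odd in the spins, and is $O(\sqrt r)$ by \eqref{eq:osc}. Also $\av{\gev_i}=0$ and $\av{\Phi\go_i}=Q_i:=Q(A_i)$. By spin-flip symmetry the charge is
\[
 \sum_iQ_i+\sum_{i\ne j}\av{\Phi\go_i\gev_j}+\sum_{i<j<l}\av{\Phi\go_i\go_j\go_l}-\sum_lQ_l\sum_{i<j}\av{\go_i\go_j}
\]
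up to $O(\sqrt r\max_i\vt(A_i)^5)$. The constants in this step depend on $m$ and $\ve'$.

Square this and average over the independent signs of the $\la_{A_i}$. The second moment is $\sum_i\Exp\,Q_i^2+\sum_{i<j}V_{ij}+O(r/k^3)$, where
\[
 V_{ij}=2\Exp\bigl[Q_i\av{\Phi\go_i\gev_j}+Q_j\av{\Phi\go_j\gev_i}\bigr]-4\Exp\bigl[Q_iQ_j\av{\go_i\go_j}\bigr].
\]
After Step 1, $V$ is therefore the sum of the $V_{ij}$ over $A_i\subset I$ and $A_j\subset I'$, up to $O(r/k^3)$.

\emph{Step 3: one pair.} The same expansion for two intervals shows that $V_{ij}=V(A_i,A_j)+O(r/k^3)$, whatever boxes are used. For $A_i\subset I$ and $A_j\subset I'$ we may thus use boxes of radius $\ve r/2$, for which $\delta=O_\ve(1/m)$. Choose $x_i\in A_i$. Since $\av{M^\xi(x_i)M^\xi(x_j)}=\ga(x_j-x_i)$, Lemma~\ref{lem:iso} gives
\[
 V_{ij}=-4\ga(x_j-x_i)\,\Exp\,Q_i^2\;\Exp\,Q_j^2+O_\ve(rm^{-3}k^{-2})+o(r/k^2).
\]
Sum over the $m^2$ pairs, using \eqref{eq:anyL} and $\ga(x)\sim c_0/|x|$. Let $k\to\infty$, $\ve'\to0$, $m\to\infty$ and $\ve\to0$, in this order. We find
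\[
 2r(y_{k+1}-y_k)=V(I,I')=-4c_0\,r\,y_k^2\int_0^1\!\!\int_0^1\frac{ds\,ds'}{s+s'}+o(r/k^2).
\]
The integral is $2\log2$, which proves \eqref{eq:flow}.
\end{proof}

\section{Structure of the Limit Points}\label{sec:lim}

Divide $\partial\La_n$ into four sides of $2n$ sites, and each side into $m^3$ intervals whose lengths differ by at most one. In sums over $I$ we mean these $4m^3$ intervals. Let $\cE(\la)=\sum_IN(I)^2$. The following deterministic bound says that, as long as $\cE$ is bounded, the charges determine the state.

\begin{lem}\label{lem:comp}
Let $\kappa<1$, $m\ge m_0(\kappa)$ and $n\ge m^3$. For any fields $\la,\la'$ satisfying \eqref{eq:ass},
\[
 \|\mu_n^\la-\mu_n^{\la'}\|_{\kappa n}\le\frac{C_\kappa}{\sqrt n}\sum_I|Q(\la_I)-Q(\la'_I)|+\frac{C_\kappa}{\sqrt m}\bigl(1+\cE(\la)+\cE(\la')\bigr).
\]
\end{lem}

\begin{proof}
Form $4m^2$ groups of $m$ consecutive intervals, and change $\la$ to $\la'$ one group at a time. Apply Corollary~\ref{cor:lin}(c) to both fields on the group, with the same exterior field $h$, with $R=(1-\kappa)n$ and $\rho\asymp n/m^3$. The linear terms give the first sum. By Cauchy--Schwarz, the errors for $\la$ add up to at most $C_\kappa m^{-3/2}(m\,\cE(\la)^{1/2}+m\,\cE(\la))$, and similarly for $\la'$.
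\end{proof}

We next replace the charges by sums of independent variables. Choose $l=l(n)$ with $2^l\asymp(\log n)^{3/2}$, and put
\[
 X_n=\Bigl(|I|^{-1/2}\sum_{U\in\cD_l(I)}Q(U)\Bigr)_I\in\R^{4m^3},\qquad W_n=\sum_IW_l(I)\ge\cE(\la).
\]

\begin{prop}\label{prop:BC}
There is $C_0$, independent of $m$, such that $\Pro$-a.s.\ $\limsup_nW_n\le C_0$. Moreover, $\Pro$-a.s.\ the sequence $(X_{n_k})$ is bounded, and its limit points form the Euclidean ball $\{|x|^2\le2\alpha\Delta_*\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tail}, $\Exp\exp(csN(U)^2\log n)\le2^s$ for $0\le s\le1$, for large $n$ and all $U$ occurring in $W_n$. The variables at one level $j$ are independent. H\"older's inequality, with weights proportional to $2^{-j/4}$, gives
\[
 \Exp\exp(c'W_n\log n)\le\exp(Cm^32^{l/2})=n^{o(1)},
\]
with $c'$ independent of $m$. The first claim follows from the Borel--Cantelli lemma, with $C_0=2/c'$.

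For $U\in\cD_l(I)$, the variables $(\log n/|U|)^{1/2}Q(U)$ are independent, symmetric and uniformly sub-Gaussian. Their variances tend to $\Delta_*$ by Proposition~\ref{prop:const}. Since $2^{-l}\log n\to0$, for every $z\in\R^{4m^3}$,
\[
 \frac1{\log n}\log\Exp\exp\bigl((\log n)\,z\cdot X_n\bigr)\to\hf\Delta_*|z|^2 .
\]
By the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}, $X_n$ satisfies a large deviation principle with speed $\log n$ and rate $|x|^2/2\Delta_*$. Thus $\sum_k\Pro(|X_{n_k}|^2\ge s)<\infty$ for $s>2\alpha\Delta_*$. Likewise $\sum_k\Pro(X_{n_k}\in O)=\infty$ for each open set $O$ containing a point with $|x|^2<2\alpha\Delta_*$. The $X_n$ are independent, so the two Borel--Cantelli lemmas finish the proof.
\end{proof}

\begin{lem}\label{lem:inj}
If $f\ne f'$, then $\liminf_nd_n(\mu_n^{[f]},\mu_n^{[f']})>0$.
\end{lem}

\begin{proof}
Suppose that $d_n\to0$ along a subsequence. Let $\kappa<\kappa'<1$. The conditional probability of an event in $[-\kappa n,\kappa n]^2$, given the spins on $\partial\La_{[\kappa'n]}$, is the same function for both measures. By Lemma~\ref{lem:mix}, its maximum is at most $C$ times its minimum. Hence the \emph{ratio} of the two probabilities tends to $1$, uniformly over such events.

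Choose a point $s\in\mathbb S$, not a corner, which is a Lebesgue point of $f,f',f^2,f'^2$ and has $b=f(s)-f'(s)\ne0$. For small $\ve$, let $\Box$ be the rectangle of width $r\approx\ve n$ and height $6r$ standing on the boundary at $ns$. Let $z$ be the site on its axis at height $4r$. Let $F$ be $r^{1/8}$ times the conditional expectation of $\si_z$ given the spins at distance $r/10$ from $z$. Then $|F|\le C$.

Condition the ring of $\Box$ to be plus above height $\eta n$. By the first paragraph, the two conditional expectations of $F$ differ by $o(1)$. Conditioning the rest of the ring to be plus changes them by $O((\eta/\ve)^{1/2})$. Since $\eta$ is arbitrary, the expectations of $F$ in $\Box$ with plus ring, under the two fields, differ by $o(1)$.

On the other hand, consider $\Box$ with plus ring and no field. For $x$ in its base, $0\le\operatorname{Cov}(F,\si_x)\le Cr^{-1/2}$. By the FKG inequality, $\operatorname{Cov}(\si_z,\si_x)$ is at least the FK probability that $z$ and $x$ are connected to each other but not to the ring. For $x$ in the middle third, the crossing and arm estimates bound this below by $cr^{-5/8}$. Hence $\sum_x\operatorname{Cov}(F,\si_x)\ge c\sqrt r$. By Corollary~\ref{cor:lin}(b) and the choice of $s$, the two expectations differ by at least $c|b|\sqrt\ve-o(\sqrt\ve)$ for large $n$. For small $\ve$ this is a contradiction.
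\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide $\mathbb S$ into the $4m^3$ equal arcs $A$ corresponding to the intervals $I$, and let $\Pi_mf=(|A|^{-1/2}\int_Af)_A$. Then $|\Pi_mf|\le\|f\|_2$, with equality for step functions on these arcs.

For fixed $f$, the field defining $\mu_n^{[f]}$ has $\ell^2$ norm at most $\|f\|_2$ and tends to zero uniformly. So it satisfies \eqref{eq:ass} for large $n$. In Lemma~\ref{lem:comp}, estimate the charges of $\la$ by Corollary~\ref{cor:lin}(a), and those of this field by Corollary~\ref{cor:lin}(b). We obtain
\begin{equation}\label{eq:final}
 \|\mu_n^\la-\mu_n^{[f]}\|_{\kappa n}\le C_\kappa|X_n-\Pi_mf|+C_\kappa m^{-1/2}(1+W_n+\|f\|_2^2)+o(1).
\end{equation}
In the same way, for $f,f'\in\mathfrak B_1$,
\begin{equation}\label{eq:weak}
 \limsup_n\|\mu_n^{[f]}-\mu_n^{[f']}\|_{\kappa n}\le C_\kappa|\Pi_m(f-f')|+C_\kappa m^{-1/2}.
\end{equation}

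Fix $\la$ for which Proposition~\ref{prop:BC} holds for all $m$. If $f\in\mathfrak B_\alpha$, then $\Pi_mf$ is a limit point of $(X_{n_k})$ for every $m$. By \eqref{eq:final}, $f$ is a limit point of $(\mu_{n_k}^\la)$.

Conversely, any subsequence has a further subsequence along which $X_n$ converges for every $m$. The limit is $\Pi_mf_m$ for a step function $f_m\in\mathfrak B_\alpha$. Let $f\in\mathfrak B_\alpha$ be a weak limit of some sequence $f_{m_j}$ with $m_j\to\infty$. By \eqref{eq:final} and \eqref{eq:weak}, along our subsequence,
\[
 \limsup\|\mu_n^\la-\mu_n^{[f]}\|_{\kappa n}\le C_\kappa\bigl(m_j^{-1/2}+|\Pi_m(f_{m_j}-f)|+m^{-1/2}\bigr).
\]
Letting $j\to\infty$ and then $m\to\infty$ shows convergence to $f$. By Lemma~\ref{lem:inj} limits are unique, so there are no limit points outside $\mathfrak B_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Cut the sides into a fixed number of intervals of length at most $(1-\kappa)n/2$, and each of these into $m$ equal parts $I_i$ with midpoints $x_i$. Switch on the long intervals one at a time and use Corollary~\ref{cor:lin}(c). By Lemma~\ref{lem:tail},
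\[
 \mu_n^\la(F_n)-\mu_n^0(F_n)=\sum_i\operatorname{Cov}^{h_i}(F_n,\si_{x_i})\,Q(I_i)
\]
up to an error of $L^1$ norm at most $C\ell(m)(m\log n)^{-1/2}+C_m/\log n$. Here $h_i$ is the field on the earlier long intervals.

Replace $\si_{x_i}$ by $M^\xi(x_i)$ for the box of radius $|I_i|/4$ around $x_i$. Then $\sqrt n$ times the covariance is built from expectations of observables that are bounded by $C_m$ and lie at distance at least $c_mn$ from the support of $h_i$. By \eqref{eq:lip}, applied to short intervals covering this support, it equals $\sqrt n\,\mu_n^0(F_n\si_{x_i})+o(1)$ in probability.

The function $x\mapsto\sqrt n\,\mu_n^0(F_n\si_x)$ is bounded by \eqref{eq:osc}. By Lemma~\ref{lem:pure}(b), its gradient is $O(1/n)$ away from the corners. Hence $\sum_i|I_i|\,\mu_n^0(F_n\si_{x_i})^2\to V$ as $n\to\infty$ and then $m\to\infty$. The $Q(I_i)$ are independent, and Proposition~\ref{prop:const} completes the proof.
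\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mag}]
As in Lemma~\ref{lem:inj}, $n^{1/8}\si_0$ may be replaced by a bounded observable, and $\mu_n^0(\si_0\si_x)\ge cn^{-5/8}$ near the middle of a side. Let $f=\ve$ on a short arc there, and $f=0$ elsewhere. Corollary~\ref{cor:lin}(b) gives $n^{1/8}\mu_n^{[f]}(\si_0)\ge c\ve-C\ve^2$. For small $\ve$ this is positive, and both $f$ and $-f$ are limit points.

By \eqref{eq:lip} and Lemma~\ref{lem:tail}, $\Pro(d_n(\mu_n^\la,\mu_n^0)>\ve)\le C_\ve n^{-c_\ve}$. So $\sum_nn^{-1}\mathbf 1\{d_n>\ve\}<\infty$ a.s., and Kronecker's lemma gives density zero.
\end{proof}

\section{Concluding Remarks}\label{sec:rem}

By Corollary~\ref{cor:mag}, every limit point other than $f=0$ is null-recurrent. The empirical metastate sees only the free state. This resembles the behaviour conjectured in \cite{EMN,ENS} for mixed states at low temperature.

The boundary spin has scaling dimension $\hf$, so $\int f^2$ is the conformally invariant norm of a boundary field. If the boundary spin is normalized to have two-point function $1/|x-y|$, the ball of Theorem~\ref{thm:main} becomes $\int f^2\le\alpha/2$. We expect this to hold on other lattices and in other domains. Our statements compare lattice measures; we have neither used nor constructed a continuum limit of $\mu_n^{[f]}$.

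The numerical condition $\theta<1$ is used only through \eqref{eq:hardy}. We expect the theorems to hold for all symmetric distributions, but have not proved this.

\appendix

\section{Proof of Lemma~\ref{lem:pure}}\label{app:pure}

We use the order-disorder variables of Kadanoff and Ceva \cite{KC} and Smirnov's primitive of their square \cite{Sm,CS}.

\emph{Linear relations.} Let $O=1$ or $O=\si_{x_0}$ with $x_0\in\Z$. For a face $P$, let $\nu_P$ be the product of $e^{-2\beta_c\si_z\si_{z'}}=\sqrt2-\si_z\si_{z'}$ over the horizontal edges $zz'$ straight below $P$. Faces below the bottom row have $\nu_P=1$. For a vertex $z$ of $P$ put $X(z,P)=\av{\si_z\nu_PO}^\xi$. If $O=\si_{x_0}$, insert a minus sign when $P$ lies to the left of $x_0$.

Let $A,B,A',B'$ be the values of $X$ at the south-west, south-east, north-west and north-east faces of $z$. Let $T$ and $U$ be the shifts to the right and upwards. Then
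\[
 B'=\sqrt2B-TA,\quad A'=\sqrt2A-T^{-1}B,\quad UA=B'+\sqrt2A',\quad UB=A'+\sqrt2B' .
\]
The first two relations follow from the definition of $\nu_P$. The other two follow by reversing the spins in the column from $z$ down to the bottom row. For $u=(A+B)/2$, $d=(B-A)/2$ and $t_c=\sqrt2-1$, they give
\begin{align}
 Ud-d&=-\tfrac{t_c}2\bigl[(T-T^{-1})u+(2-T-T^{-1})d\bigr],\label{eq:d}\\
 Uu-u&=\tfrac1{2t_c}\bigl[(2-T-T^{-1})u+(T-T^{-1})d\bigr].\label{eq:u}
\end{align}
The matrix expressing $U$ has determinant $1$ and trace $4-T-T^{-1}$. Hence $u$ and $d$ are discrete harmonic above the bottom row, away from the ring. On the bottom row, $(u,d)=(M^\xi,0)$ if $O=1$, and $(u,d)=((G+K^\xi)(x_0,\cdot),\mathbf 1_{x_0})$ if $O=\si_{x_0}$.

\emph{Proof of (a).} In $\HH$ take $x_0=0$. Since $|X|\le\av{\nu_P}\le1$, the function $d$ is the bounded harmonic extension of $\mathbf 1_0$. With $s=\sin(k/2)$ and $0<k<2\pi$, its Fourier transform on row $1$ is $(\sqrt{1+s^2}-s)^2$. As $\ga(r)\to0$, equation \eqref{eq:d} gives the known formula (cf.\ \cite{MW})
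\[
 \ga(r)=\frac1{2\pi}\int_0^{2\pi}\hat\ga(k)\sin kr\,dk\quad(r\ge1),\qquad
 \hat\ga(k)=\frac{\sqrt{1+s^2}-\sqrt2\,s}{t_c\cos(k/2)} .
\]
Integration by parts shows that $|r|\ga(r)=1/(\pi t_c)-\Xi(r)$, where $\Xi$ has symbol $-\hat\ga'$. With $b=|\tan(k/2)|$,
\[
 -\hat\ga'(k)=\frac1{\sqrt2\,t_c}\cdot\frac{1+b^2}{\sqrt{1+2b^2}\,(\sqrt{1+2b^2}+\sqrt2\,b)}\in\Bigl[0,\frac1{\sqrt2\,t_c}\Bigr].
\]

\emph{An a priori bound.} For an edge $zz'$, the difference $X(z',P)^2-X(z,P)^2$ is the same for both adjacent faces $P$, by the linear relations. These differences are therefore the increments of a function $H$. We may take $H=0$ on the ring, because the spins there are fixed. On the bottom row, $H(x)=\av{\si_xO}^2-\av O^2$, with expectations in $\av\cdot^\xi$. The increments from $z$ to the right, left, top and bottom are
\begin{gather*}
 B^2+B'^2-2\sqrt2BB',\qquad A^2+A'^2-2\sqrt2AA',\\
 A'^2+B'^2+2\sqrt2A'B',\qquad A^2+B^2-2\sqrt2AB .
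\end{gather*}
Their sum is $2(p^2+q^2+\sqrt2pq)\ge0$, where $p=B'-\sqrt2B+A$ and $q=A'-\sqrt2A+B$. All four vanish only if $A=B=A'=B'=0$. So above the bottom row, $H$ is subharmonic and $u^2+d^2\le C|\nabla H|$. On the bottom row, except at $x_0$, the sum of the three existing increments is at least $(2\sqrt2-2)u^2$. Reflection in the line $y=-\hf$ thus makes $H$ subharmonic there too.

If $O=1$, it follows that $H\le0$, while $H\ge-1$ on the bottom row. If $O=\si_{x_0}$, let $H_0$ be the Green function, with pole $x_0$, of the simple random walk killed on row $-2$. Then $H_0(x_0)\ge1\ge H(x_0)$. At other sites of the bottom row, the three increments of $H_0$ add up to at most $\frac34H_0$. Since $\frac34<2\sqrt2-2$ and $H\le u^2$ there, the maximum principle gives $H(z)\le H_0(z)\le C/(1+|z-x_0|)$.

Fix $x\in\Z$ at distance at least $R$ from the ring. Choose $\rho\in\{R/100,R/10\}$ so that the annulus $\rho/2\le|z-x|\le3\rho$ avoids $x_0$. Put $D=R^{-1/2}$ if $O=1$, and $D=R^{-1}$ otherwise. We treat $O=1$ first, so in the second case we may use $\av O^2\le C/R$.

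On a slightly smaller annulus, $CRD^2-H$ is nonnegative and superharmonic, and it is $O(RD^2)$ on the bottom row. Decompose it into a positive harmonic function and a Green potential. Harnack's inequality and the standard gradient bounds for harmonic and Green functions \cite[Chapters~4 and~6]{LL} give $\sum|\nabla H|\le CR^2D^2$ over $0.8\rho\le|z-x|\le2.2\rho$. Hence $u^2+d^2$ has mean $O(D^2)$ over the part of this annulus above the bottom row.

\emph{Proof of (b).} If $O=\si_{x_0}$, replace $(u,d)$ by its difference for two ring configurations $\xi,\xi'$. This suffices, since $G$ is an average of $G+K^{\xi'}$. In both cases $d$ now vanishes on the bottom row and extends harmonically by odd reflection. By the maximum principle, its $j$-th differences are $O(DR^{-j})$ for $|z-x|\le1.9\rho$. The same bounds hold for $u$ near the point at height $1.5\rho$ above $x$.

Let $u_j=(T-1)^ju$ with $j\ge1$. By \eqref{eq:d}, $(1+T^{-1})u_j=O(DR^{-j})$. Since $2-T-T^{-1}=4-(1+T)(1+T^{-1})$, equation \eqref{eq:u} gives
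\[
 Uu_j=(1+2/t_c)\,u_j+O(DR^{-j}).
\]
Solving downwards from height $1.5\rho$ gives $u_j=O(DR^{-j})$ down to the bottom row. Then $Uu-u=O(D/R)$ by \eqref{eq:u}, so also $u(x)=O(D)$.\qed

\section{Proof of Lemma~\ref{lem:mix}}\label{app:mix}

By taking limits, we may assume that the graph and the fields are finite. The joint law $w(\eta,\xi)$ of $(\si_A,\si_B)$ satisfies the FKG lattice condition, being a marginal of a measure that does. Hence
\[
 0\le\log\frac{w(\eta,\xi)\,w(-,-)}{w(\eta,-)\,w(-,\xi)}\le4j:=\log\frac{w(+,+)\,w(-,-)}{w(+,-)\,w(-,+)} .
\]
All cross-ratios of $w$ are thus at most $e^{8j}$, and we may take $\tau=8j$.

Contract $A$ and $B$ to single spins $s_A,s_B$. Their effective coupling is $j$. After adding a suitable field at $s_A$, we have
\[
 \av{s_A\mid s_B=1}-\av{s_A\mid s_B=-1}=2\tanh j .
\]
Ding, Song and Sun \cite[Theorem~1.1]{DSS} proved that, in any finite ferromagnet, this difference is largest when all fields vanish. So $\tanh j$ is at most the FK probability that $A$ and $B$, each wired, are connected. The estimates quoted in Section~\ref{sec:pert} bound this probability by $1-c_\ve$ in case (1), and by $\min(1-c,C(r/R)^{1/2})$ in case (2).\qed

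\section{Proof of Lemma~\ref{lem:iso}}\label{app:iso}

Let $J=\{1,\dots,L\}$ and $\vt=\vt(J)$. Since $\av g=1$, Lemma~\ref{lem:mix} gives $C_\ve^{-1}\le g\le C_\ve$. We first show that $\vt$ controls $\cM$ and $\cR$ on smooth functions.

\emph{Cauchy kernels.} Let $0<\eta\le1$, and let the complex number $w$ be at distance at least $\eta L/2$ from $[1,L]$. Summation by parts and Lemma~\ref{lem:sum} give
\[
 |\cB_w(u,u')|\le C\eta^{-2}L^{-1}\max|u/a|\,\max|u'/a| .
\]
With $S=1+c_0\cR(\om_w,1)$, the identity \eqref{eq:key} gives
\begin{gather*}
 S^2=1-\tfrac{c_0}2\cB_w(a_1,a_1),\qquad2S\cM(\om_w)=-\cB_w(a,a_1),\\
 2c_0\cM(\om_w)^2=-\cB_w(a,a).
\end{gather*}
If $\vt/\eta$ is small, then $|S|\ge\hf$ and we use the second identity. Otherwise we use the third. In both cases
\begin{equation}\label{eq:Mw}
 |\cM(\om_w)|\le C\eta^{-2}L^{-1/2}\vt .
\end{equation}
The same holds with $t^p$ in place of $t$, because $\vt$ allows two reversals. So $\max|a_{\om_w}/a|$ also obeys \eqref{eq:Mw}.

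Let $w'$ be at distance $\eta L$ from $[1,L]$, and put $\tilde S(w)=1+c_0(w-w')\cR(\om_w,\om_{w'})$. Use \eqref{eq:key}, the identity $\om_w\om_{w'}=(\om_w-\om_{w'})/(w-w')$, and the antisymmetry of $\cR$. On the connected set where $\eta L/2\le\operatorname{dist}(w,[1,L])\le2L$, they give
\[
 \tilde S(w)^2-1=-\tfrac{c_0}2(w-w')^2\,\cB_w(a_{\om_{w'}},a_{\om_{w'}})=O(\eta^{-6}\vt^2).
\]
Since $\tilde S(w')=1$, we get $|\tilde S-1|\le C\eta^{-6}\vt^2$ there. This follows by continuity if the right side is small, and trivially otherwise. By the maximum principle on the disc $|w-w'|\le\eta L/2$, we conclude that $|\cR(\om_w,\om_{w'})|\le C\eta^{-7}\vt^2/L$.

\emph{Fourier modes.} Let $e_j(x)=L^{-1/2}e^{2\pi ijx/4L}$. Cauchy's formula, on a contour with $\eta=(1+|j|)^{-1}$ or $\eta=(1+|j|+|k|)^{-1}$, gives
\[
 |\cM(e_j)|\le C(1+|j|)^2\vt,\qquad|\cR(e_j,e_k)|\le C(1+|j|+|k|)^7\vt^2 .
\]
For a function on $J$, let $\|\vp\|$ be the infimum of $\sum(1+|j|)^7|b_j|$ over representations $\vp=\sum b_je_j$. For a kernel, let $\|K\|$ be the infimum of $\sum\|\vp_i\|\|\psi_i\|$ over representations $K=\sum\vp_i\otimes\psi_i$. In the dual norms, $\|\cM\|\le C\vt$ and $\|\cR\|\le C\vt^2$.

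Write $M=M^\xi$ and $K=K^\xi$. Multiply by smooth cutoffs at scale $\ve L$, and expand in Fourier series of period $4L$. Lemma~\ref{lem:pure}(b) and the antisymmetry of $K$ give
\[
 \|M\|\le C_\ve\delta^{1/2},\qquad\|M-M(x)\|\le C_\ve\delta^{3/2},\qquad\|K\|\le C_\ve\delta^2 .
\]
For bounded $R$ these estimates are trivial. If $\|K\|\|\cR\|>\hf$, then $\delta$ and $\vt$ are bounded below and there is nothing to prove. So assume $\|K\|\|\cR\|\le\hf$.

\emph{Interpolation.} Mark by $s\in[0,1]$ the objects built from $\Gamma=G+sK$, as long as $Z_s\ne0$. The function $a_\vp^s$ is a $\tilde\vp$-solution for $G$, where $\tilde\vp=\vp+sKv_\vp^s$. Pairing it with $a$ and with $a_\psi$ in \eqref{eq:pair} gives
\[
 \cM_s(\vp)=\cM(\tilde\vp),\qquad\cR_s(\psi,\vp)=\cR(\psi,\tilde\vp).
\]
Since $\|\tilde\vp-\vp\|\le\|K\|\|\cR_s\|\|\vp\|$, we obtain $\|\cR_s\|\le2\|\cR\|$. Differentiating the Pfaffians gives
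\[
 \frac d{ds}\log Z_s=\frac12\sum_{y,z}K(y,z)\,\cR_s(\mathbf 1_y,\mathbf 1_z)=O(\|K\|\|\cR\|).
\]
Thus $Z_s$ never vanishes, and $Z_1/Z_0=1+O_\ve(\delta^2\vt^2)$. Moreover,
\[
 \cM_1(M)=\cM(M)+O_\ve(\delta^{5/2}\vt^3)=M(x)Q(J)+O_\ve(\delta^{3/2}\vt).
\]
By \eqref{eq:pf}, $1+\gev=Z_1/Z_0$ and $\go=(Z_1/Z_0)\cM_1(M)$. The lemma follows.\qed

\end{document}
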